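\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\WCD}{\mathrm{WCD}}
\newcommand{\eps}{\varepsilon}

\title{Worst-Case Delay in a FIFO Tandem is NEXP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
A FIFO tandem is a line of first-in first-out servers shared by flows, each
of which crosses an interval of the line. In network calculus, each server
guarantees a rate after a latency, each flow is limited by token buckets, and
one asks for the largest end-to-end delay that these constraints allow. The
known exact method solves a mixed integer program of exponential size, and
the existence of a polynomial time algorithm has been open. We prove,
unconditionally, that there is none: deciding whether the worst-case delay
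reaches a given threshold is NEXP-complete. We also prove that for $N$ servers
the worst-case delay is NP-hard to approximate within a factor
$2^{N^{1-\kappa}}$, for every fixed $\kappa>0$.
\end{abstract}

\section{Introduction}

A {\em tandem} is a line of servers $1,\ldots,N$ together with a set of flows
of data. Each flow enters at some server, crosses consecutive servers, and
leaves. A flow obeys the {\em token bucket} $(\sigma,\rho)$ if it emits at
most $\sigma+\rho t$ units of data in any time interval of length~$t$.
Server~$h$ guarantees a {\em rate} $R_h$ after a {\em latency} $T_h$, and may
work faster if it likes. The tandem is {\em FIFO} if every server forwards
data in order of arrival, regardless of flow. One flow, the {\em tagged} flow,
crosses all the servers. The {\em worst-case delay} $\WCD$ is the supremum of
the time that its data can spend in the tandem. The problem {\sc Delay} asks,
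given a FIFO tandem and a rational number~$K$, whether $\WCD\ge K$. We show
that {\sc Delay} is complete for nondeterministic exponential time.

This is the basic model of network calculus, which goes back to
Cruz~\cite{Cruz} and is used to prove delay guarantees for avionic and other
time-sensitive networks; see \cite{LBT,BBL}. The classical theorems of the
subject give upper bounds on $\WCD$, and much work has gone into making them
tight. Lenzini, Martorini, Mingozzi and Stea~\cite{LMMS} found the exact value
for sink trees, in which all flows leave at the last server. Their method was
extended to all FIFO tandems in~\cite{LMS}, but Bisti, Lenzini, Mingozzi and
Stea~\cite{BLMS} showed that the resulting bound can be too large even on very
small examples.

Bouillard, Jouhet and Thierry~\cite{BJT} studied the complexity of exact
analysis under {\em arbitrary multiplexing}, where servers have strict service
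guarantees but may choose freely among the flows. They proved that the problem
is NP-hard for general acyclic networks, and that for tandems it is solved by
one linear program of polynomial size. Bouillard and Stea~\cite{BS12,BS15}
then gave an exact method for FIFO tandems and acyclic FIFO networks. It
follows a bit backwards through the network, doubling the number of relevant
dates at each server, and uses Boolean variables to order these dates. The
result is a mixed integer program of exponential size, even for a tandem.
Later work has concentrated on cheaper upper bounds. Examples are the
polynomial size linear program of Bouillard~\cite{Bou} and the recent
extension of~\cite{LMS} by Scheffler~\cite{Sch}.

These results leave open whether FIFO tandems, like tandems with arbitrary
multiplexing, can be analyzed exactly in polynomial time. We know of no
earlier hardness result for FIFO tandems, and of none beyond NP-hardness for
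acyclic networks. Theorem~\ref{thm:main} settles the question. Since
$\mathrm{NP}\ne\mathrm{NEXP}$~\cite{SFM}, it shows that {\sc Delay} is not in
NP. Hence there is no polynomial time algorithm, and no exact mixed integer
linear formulation can even be written down in polynomial time.
Theorem~\ref{thm:approx} shows that giving up exactness does not remove the
difficulty. Unless $\mathrm{P}=\mathrm{NP}$, every delay bound computable in
polynomial time is sometimes too large by an almost exponential factor.

The NEXP-hardness proof goes through the following problem, {\sc Slow Walk}.
A {\em clause} is a condition ``$f\le0$ or $g\le0$'', where $f$ and~$g$ are
rational affine functions of $(\varphi,z)\in\mathbb R\times\mathbb R^d$. The
input consists of positive integers $d$ and~$n$ in unary and two lists
$\mathcal C$, $\mathcal C_0$ of clauses. The question is whether there is a
{\em walk}, meaning a sequence $z^0,\ldots,z^{2^n-1}\in\mathbb R^d$ such that
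$(0,z^0)$ satisfies~$\mathcal C_0$, every $(i\bmod 2,\,z^i)$
satisfies~$\mathcal C$, and $z^{i+1}\le z^i+1$ in each coordinate. The vectors
$z^i$ will be stored in the transit times of $2^n$ bits. The FIFO rule, which
forbids one bit to overtake another, will enforce both the inequalities
$z^{i+1}\le z^i+1$ and the disjunctions.

\section{Mathematical preliminaries}

{\em Point}~$0$ is the input of server~$1$, and point~$h$ is the output of
server~$h$. Flow~$i$ runs from point $a_i$ to point $b_i>a_i$. We write
$i\ni h$ if it crosses server~$h$, that is, if $a_i<h\le b_i$. The tagged flow
is flow~$0$. Each flow has a finite nonempty list of buckets
$(\sigma,\rho)\ne(0,0)$ with $\sigma,\rho\ge0$, and $\alpha_i(t)$ is the
minimum of $\sigma+\rho t$ over this list. Let $\rho_i$ be the least $\rho$ in
the list. The {\em load} of server~$h$ is $\sum_{i\ni h}\rho_i/R_h$. The usual
stability condition is that all loads are at most~$1$~\cite{Bou}. Rates $R_h$
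and latencies $T_h$ are positive, and all parameters are rationals written in
binary.

A {\em trajectory} consists of continuous nondecreasing functions $A_i^h$ on
$[0,\infty)$ with $A_i^h(0)=0$, for $a_i\le h\le b_i$. Here $A_i^h(t)$ is the
amount of flow~$i$ that has passed point~$h$ by time~$t$. With
$I_h=\sum_{i\ni h}A_i^{h-1}$ and $O_h=\sum_{i\ni h}A_i^h$, we require
\begin{gather}
A_i^{a_i}(t)-A_i^{a_i}(s)\le\alpha_i(t-s)\quad\text{for } s\le t,
   \label{eq:arr}\\
I_h(t)\ge O_h(t)\ge\min_{0\le s\le t}\bigl(I_h(s)+R_h(t-s-T_h)^+\bigr),
   \label{eq:serv}\\
O_h(t)=I_h(s)\ \Longrightarrow\ A_i^h(t)=A_i^{h-1}(s)
   \text{ for all } i\ni h. \label{eq:fifo}
\end{gather}
Then $\WCD$ is the supremum of $t-s$ over all trajectories and all $s,t$ with
$A_0^N(t)<A_0^0(s)$. Continuity puts no limit on speed; it only makes the
order of the data unambiguous. Lemma~\ref{lem:sched} shows that instantaneous
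batches give the same $\WCD$ as long as they keep their order. We do not
regard a server that reorders a batch as FIFO.

We shall work with finitely many bits in place of trajectories. The next
definition and lemma recast the dates of Bouillard and Stea~\cite{BS12,BS15}
in the form we need.

\begin{dfn}
A {\em marker} $x$ of {\em height} $H\le N$ has real {\em times}
$x_0\le x_1\le\cdots\le x_H$, and a real {\em amount} $q_i(x)$ for each flow
with $a_i\le H$. A {\em schedule} is a finite set of markers with a linear
order $\preceq$ such that the following hold, wherever their terms are
defined.
\begin{itemize}
\item[(i)] If $y\preceq x$, then $y_h\le x_h$.
\item[(ii)] If $y\preceq x$, then
  $0\le q_i(x)-q_i(y)\le\alpha_i(x_{a_i}-y_{a_i})$.
\item[(iii)] If $x$ has height at least $h\ge1$, then some $y\preceq x$ of
  height at least $h-1$, called a {\em witness} for $x$ at~$h$, satisfies
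  \[ x_h\le y_{h-1}+T_h+\frac1{R_h}\sum_{i\ni h}\bigl(q_i(x)-q_i(y)\bigr). \]
\end{itemize}
The {\em delay} of a marker of height $N$ is $x_N-x_0$.
\end{dfn}

A marker with $x_h-x_{h-1}\le T_h$ is its own witness at~$h$.

\begin{lem}\label{lem:sched}
$\WCD$ is the supremum of the delays of markers in schedules. Schedules with
at most $2^N$ markers suffice, and the supremum is attained if it is finite.
Moreover, {\sc Delay} is in NEXP.
\end{lem}
\begin{proof}
Take a trajectory with $A_0^N(t)<A_0^0(s_0)$. Start with one marker $x$ with
$x_N=t$, and do the following for $h=N,\ldots,1$. For each existing
marker~$z$, let $z_{h-1}$ be the largest $s\le z_h$ with $I_h(s)\le O_h(z_h)$.
This is a nondecreasing function of~$z_h$, and $I_h(z_{h-1})=O_h(z_h)$ by
continuity. Next, for each such~$z$, let $s$ attain the minimum
in~(\ref{eq:serv}) at time~$z_h$. Then $s\le z_{h-1}$. Insert a new marker $y$
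of height $h-1$ with $y_{h-1}=s$ somewhere before~$z$, keeping the times at
point $h-1$ sorted. At the end there are $2^N$ markers. Put
$q_i(z)=A_i^{a_i}(z_{a_i})$. By~(\ref{eq:fifo}) this equals $A_i^h(z_h)$
whenever the latter is defined, so (\ref{eq:arr}) and~(\ref{eq:serv}) give
(ii) and~(iii). Since $A_0^0(x_0)=A_0^N(t)$, we have $x_0<s_0$. Thus $x$ has
delay greater than $t-s_0$.

Conversely, take a schedule. Condition~(ii) consists of linear inequalities
between the points $(z_{a_i},q_i(z))$. They remain valid along the polygonal
line through these points, extended horizontally at both ends. New amounts
will be taken on this line, in order.

First extend all markers to height~$N$. For $h=1,\ldots,N$ and each $z$ of
height $h-1$, let $z_h$ be the maximum of $z_{h-1}$ and all previously defined
$y_h$ with $y\prec z$. This preserves~(i). Either $z$ itself or the witness of
the maximizing $y$ is a witness for~$z$. (A flow for which no amounts were
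defined gets amounts~$0$.)

Next join each pair of consecutive markers $x\prec x'$ by a path of
markers~$z$. Begin by raising the amounts of the flows with
$x_{a_i}=x'_{a_i}$ to their values at~$x'$. Then let $s$ run from $x_0$
to~$x'_N$, let $z_h$ be the median of $x_h,s,x'_h$, and let each remaining
amount vary linearly with~$z_{a_i}$. If $z_h=x_h$, the witness of $x$ serves
for~$z$. If $z_h=z_{h-1}$, then $z$ is its own witness. Otherwise
$s>x'_{h-1}$, so $z$ agrees with $x'$ at points $0,\ldots,h-1$ and in the
amounts of all flows crossing~$h$. Then the witness of $x'$ serves, with $z$
replacing $x'$ if $x'$ is its own witness.

This gives a continuous path $z(u)$, $0\le u\le1$, satisfying (i)--(iii).
Translate it so that $z_0(0)$ and all amounts of $z(0)$ are zero. For
$0<\eta<1$ and $\theta=\min_hT_h$, put
\[
t_h(u)=(1-\eta)z_h(u)+\eta u\theta,\qquad
w_i(u)=(1-\eta)q_i(z(u))+\eta u\,\alpha_i(\theta).
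\]
These functions are strictly increasing. They satisfy (ii) because $\alpha_i$
is concave and nonnegative, and (iii) because $\theta\le T_h$. Define
$A_i^h(t_h(u))=w_i(u)$, and let $A_i^h$ be constant before $t_h(0)$ and
after~$t_h(1)$. Then (\ref{eq:arr}), (\ref{eq:fifo}) and $I_h\ge O_h$ hold.
For the rest of~(\ref{eq:serv}), take $s=t_{h-1}(v)$ if $t=t_h(u)$ and $u$ has
witness~$v$; take $s=\min(t,t_{h-1}(0))$ if $t<t_h(0)$; and take $s=t$ if
$t>t_h(1)$. As $w_0$ is strictly increasing,
$\WCD\ge t_N(u)-t_0(u)=(1-\eta)(z_N(u)-z_0(u))$ for every~$u$. Now let $\eta$
tend to~$0$.

Once the heights, order and witnesses of at most $2^N$ markers are fixed,
maximizing the delay of one of them is a linear program of exponential size.
There are finitely many such programs, so a finite supremum is attained. An
NEXP machine can guess the program and solve it.
\end{proof}

When all $\sigma$'s are zero, the amounts can be eliminated. A {\em weight
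system} consists of latencies $T_h\ge0$ and weights $\mu_{ha}\ge0$, for
$0\le a<h\le N$. The load of server $h$ is $\sum_a\mu_{ha}$. Its schedules
have no amounts, and satisfy (i) and~(iii) with the inequality in~(iii)
replaced by
\begin{equation}\label{eq:wit}
x_h\le y_{h-1}+T_h+\sum_{a<h}\mu_{ha}(x_a-y_a).
\end{equation}
Three short lemmas about weight systems will be used in the next section.

\begin{lem}\label{lem:real}
From a weight system with positive rational weights and latencies, one can
compute in polynomial time a tandem with the same loads in which each flow has
a single bucket $(0,\rho)$, and whose schedules, with amounts erased, are
exactly those of the weight system.
\end{lem}
\begin{proof}
Let $R_h=\bigl(\min\mu/(2\max\mu)\bigr)^h$. For each $a<b$, create a flow from
point $a$ to point~$b$ with $\rho=R_b\mu_{ba}-R_{b+1}\mu_{b+1,a}>0$, omitting
the second term if $b=N$. The flows that start at point $a$ and cross
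server~$h$ have total rate $R_h\mu_{ha}$. Hence (ii) and~(iii)
imply~(\ref{eq:wit}). For the converse, put $q_i(x)=\rho_ix_{a_i}$.
\end{proof}

\begin{lem}\label{lem:crude}
If all loads of a weight system are at most $1$ and all latencies are at
most~$T$, then $x_h-x_0\le(2^h-1)T$ in every schedule.
\end{lem}
\begin{proof}
In (\ref{eq:wit}) we have $0\le x_a-y_a\le x_{h-1}-y_0$. Hence
$x_h\le x_{h-1}+T+(y_{h-1}-y_0)$, and the bound follows by induction.
\end{proof}

\begin{lem}\label{lem:concat}
Let $X_1,\ldots,X_r$ be finite ordered sets of markers, each satisfying~(i).
Suppose that for each $x\in X_j$ and each server $h$ up to its height, either
$x$ has a witness in~$X_j$, or $h$ has load~$1$ and (\ref{eq:wit}) holds for
some $y$ in an earlier set. Then suitable translates of the sets together form
a schedule. If the times of each $X_j$ lie in an interval of length~$L$, those
of the schedule lie in an interval of length~$rL$.
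\end{lem}
\begin{proof}
Translate each set so that it begins when the previous one ends. At a server
of load~$1$, inequality~(\ref{eq:wit}) is unchanged by translating $x$ and~$y$
separately.
\end{proof}

\section{Main Results}

\begin{thm}\label{thm:main}
{\sc Delay} is NEXP-complete. This remains true under either of the following
restrictions.
\begin{itemize}
\item[\rm(a)] Each flow has a single bucket $(0,\rho)$, and all loads are at
most~$1$.
\item[\rm(b)] Each flow has two buckets, and all loads are at most $\omega$,
for any fixed rational $0<\omega<1$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:approx}
For every fixed $0<\kappa<1$, it is NP-hard to approximate $\WCD$ within a
factor $2^{N^{1-\kappa}}$, even if each flow has a single bucket and all loads
are strictly less than~$1$.
\end{thm}

The factor in Theorem~\ref{thm:approx} cannot be raised to~$2^N$. For such a
tandem, let $T^*=\max_h(T_h+\sum_{i\ni h}\sigma_i/R_h)$. Two markers with
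equal times before the maximizing server, and amounts differing by~$\sigma_i$,
show that $\WCD\ge T^*$. Moving the $\sigma_i$ into the latencies and applying
Lemma~\ref{lem:crude} gives $\WCD\le2^NT^*$.

Both reductions use servers whose rates differ by exponential factors. We do
not know the complexity when all servers have the same rate, or when flows
have single buckets and the loads are bounded away from~$1$.

We prove Theorem~\ref{thm:main} first. Membership in NEXP was shown in
Lemma~\ref{lem:sched}. For hardness we use the next lemma, whose proof is
postponed.

\begin{lem}\label{lem:walk}
For each language in NEXP there is a polynomial time map to instances of
{\sc Slow Walk} that sends members to instances having a walk in $[0,2]^d$,
and nonmembers to instances having no walk.
\end{lem}

Fix such an instance. By scaling, we may assume that $|f|,|g|\le1$ on
$[0,1]\times[0,2]^d$ for every clause. We build a weight system from the
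following {\em modules}, in order: a loader, one tester for each clause
of~$\mathcal C$, doublers numbered $0,\ldots,n-1$, and one tester for each
clause of~$\mathcal C_0$. A final server~$N$ follows them.

Each server $h$ will be either {\em plain} or a {\em probe}. It is specified
by a number $c_h\ge1$ and an affine function $G_h$ of $x_0,\ldots,x_{h-1}$
that is unchanged by translating~$x$. For a small $\eps>0$ chosen below,
define
\begin{equation}\label{eq:U}
U_0(x)=x_0,\qquad
U_h(x)=\tfrac12\bigl(x_{h-1}+U_{h-1}(x)\bigr)+c_h+\eps G_h(x).
\end{equation}
The intuition is that $U_h(x)$ is a deadline for $x$ to leave server~$h$. Put
\[
\delta_h(x)=x_h-x_{h-1},\qquad e_h(x)=U_h(x)-x_h .
\]
We call $x$ {\em early} at $h$ if $\delta_h(x)=0$, and {\em late} at $h$ if
$e_h(x)=0$. A marker will be able to be late at a probe only if a marker of a
specified kind enters the probe at the same moment.

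Let $S=100$ and $m=d+4$. The {\em loader} consists of plain servers
$1,\ldots,m$, with $G_h=0$, $c_1=S$, and $c_h=8S$ for $h>1$. Let $p_a$ be the
coefficient of $x_a$ in~$U_m$. The $p_a$ are positive and sum to~$1$, with
$p_{m-1}=1/2$ and $p_{m-2}=1/4$. Let $k_0=k_1=0$, and $k_a=3a$ for $a\ge2$.
The {\em position} of a marker is
\[
\pi(x)=\sum_{a<m}p_a(x_a-Sk_a),
\]
and its {\em data} are
\[
\varphi(x)=\frac{\delta_1(x)}S,\qquad
z_j(x)=\frac{x_{j+1}-\pi(x)}S-k_{j+1}\quad(1\le j\le d).
\]
Through the data, the functions in a clause become translation invariant
affine functions of $x_0,\ldots,x_{m-1}$.

A {\em tester} for ``$f\le0$ or $g\le0$'', placed after server~$h$, has seven
servers:
\[
\begin{array}{c|ccccccc}
 &h+1&h+2&h+3&h+4&h+5&h+6&h+7\\ \hline
\text{type}&\text{plain}&\text{plain}&\text{plain}&\text{probe}
   &\text{plain}&\text{probe}&\text{plain}\\
c&8&8&6&11&7&3/2&1\\
G&0&0&-f&\delta_{h+1}&8+\frac f2-g&\delta_{h+2}&\frac f4+\frac g2-20
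\end{array}
\]

For $m\le h<N$, let $\Phi_h$ be the sum over $m\le a\le h$ of $\delta_a$ if
server $a+1$ is a probe, and of $e_a$ otherwise. If $h$ is the last server of
doubler~$0$ or a later server, add $\delta_1$ to this sum. A marker of height
at least~$h$ is {\em good at}~$h$ if all terms of $\Phi_h$ vanish on it.

{\em Doubler}~$j$, placed after server~$h$, has two servers. Server $h+1$ is
plain, with $c=2^jS$ and $G=0$. Server $h+2$ is a probe, with $c=1$ and
$G=\Phi_h$, except that $G=\Phi_h+e_1$ if $j=0$. The final server is plain,
with $c_N=1$ and $G_N=\Phi_{N-1}$.

It remains to turn this description into weights and latencies. Let
$P\subseteq\mathbb R^m$ be given by $\delta_a,e_a\ge0$ for $1\le a<m$. This
polyhedron is bounded up to translation and does not depend on~$\eps$. Call
the third, fifth and seventh servers of each tester {\em data servers}. Let
$\beta_h=\min_PG_h$ for a data server, and $\beta_h=0$ for any other server.
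Let $\Lambda\ge N$ be an integer that bounds $|\beta_h|$ and the absolute
values of the coefficients of~$G_h$, for all data servers. Put
\[
\eps=4^{-N}/\Lambda,\qquad T_h=c_h+\eps\beta_h,\qquad
F_h=\eps(G_h-\beta_h).
\]
Let $\lambda_h=0$ for a plain server and $\lambda_h=1/4$ for a probe. The
weight $\mu_{ha}$ is the coefficient of $x_a$ in $U_h-\lambda_hx_{h-1}$.
Finally, the threshold is $K=\ell_N$, where
\[
\ell_0=0,\qquad
\ell_h=\begin{cases}U_h(\ell)&\text{if $h$ is plain,}\\
\ell_{h-1}+T_h&\text{if $h$ is a probe.}\end{cases}
\]
All of this takes polynomial time. The $\beta_h$ are values of linear
programs, and each step of~(\ref{eq:U}) multiplies a common denominator by one
fixed integer of polynomial length.

\begin{lem}\label{lem:coef}
For $h\ge1$, the coefficients of $x_0,\ldots,x_{h-1}$ in $F_h$ have absolute
value at most $4^{-N}$. Those in $U_h$ are at least $4^{-h}$ and sum to~$1$.
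All weights and latencies are positive, and server $h$ has load $1-\lambda_h$.
\end{lem}
\begin{proof}
Use induction, starting from $U_1=x_0+S$. Unless $h$ is a data server, $G_h$
is a sum of at most $N$ functions $\delta_a$ or $e_a$ with $a<h$, whose
coefficients lie in $[-1,1]$. So the claim about $F_h$ holds in all cases. The
coefficients of $G_h$ sum to zero, so those of $U_h$ sum to~$1$. The last of
them is at least $\frac12-4^{-N}>\frac14$, and the others are at least
$\frac12 4^{1-h}-4^{-N}\ge4^{-h}$. Also $T_h\ge1-4^{-N}$.
\end{proof}

Thus Lemma~\ref{lem:real} applies and yields a tandem as in~(a). We must show
that some schedule has a marker of delay at least $K$ exactly when there is a
walk. By~(\ref{eq:U}),
\begin{equation}\label{eq:room}
U_h(x)-x_{h-1}=\tfrac12e_{h-1}(x)+T_h+F_h(x).
\end{equation}
Applying this to $y$ turns the witness inequality~(\ref{eq:wit}) into
\begin{equation}\label{eq:slack}
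e_h(x)\ge\lambda_h(x_{h-1}-y_{h-1})+\tfrac12e_{h-1}(y)+F_h(y).
\end{equation}
If a vector has $\delta_a,e_a\ge0$ for all $1\le a<h$, then $F_h\ge0$ on it by
the choice of~$\beta_h$. By~(\ref{eq:room}) we can then extend it to be early
at~$h$, late at~$h$, or to have $\delta_h=T_h$, keeping $\delta_h,e_h\ge0$. In
particular, $\ell$ is a marker with all $e_h(\ell)\ge0$.

Call $y$ {\em ready for}~$h$ if $e_{h-1}(y)=F_h(y)=0$.

\begin{lem}\label{lem:ready}
In any schedule, all $e_h$ and $F_h$ are nonnegative. If $x$ is late at $h$
and has witness~$y$, then $y$ is ready for~$h$; if $h$ is a probe, then also
$y_{h-1}=x_{h-1}$.
\end{lem}
\begin{proof}
By induction on~$h$, the three terms on the right of~(\ref{eq:slack}) are
nonnegative. Hence $e_h(x)\ge0$, and they all vanish if $e_h(x)=0$.
\end{proof}

Conversely, a marker $y$ with these properties satisfies~(\ref{eq:slack})
whenever $e_h(x)\ge0$.

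\begin{lem}\label{lem:K}
In any schedule, $x_h-x_0\le\ell_h$. If some marker has delay at least~$K$,
then some marker is good at $N-1$.
\end{lem}
\begin{proof}
Use induction on~$h$. If $h$ is plain, Lemma~\ref{lem:coef} gives
\begin{equation}\label{eq:plain}
x_h+e_h(x)=U_h(x)\le x_0+\ell_h .
\end{equation}
Suppose $h$ is a probe, and let $W=\frac14U_{h-1}-F_h$. Substituting
$x_{h-1}=U_{h-1}(x)-e_{h-1}(x)$, and likewise for~$y$, into (\ref{eq:room})
and~(\ref{eq:slack}) gives
\[
x_h\le U_{h-1}(x)+T_h-\tfrac14e_{h-1}(x)-\tfrac34e_{h-1}(y)
   -\bigl(W(x)-W(y)\bigr).
\]
For a probe, $F_h$ does not involve $x_{h-1}$. So $W$ has nonnegative
coefficients by Lemma~\ref{lem:coef}, and $W(x)\ge W(y)$. Since server $h-1$
is plain, we get $x_h\le x_0+\ell_{h-1}+T_h=x_0+\ell_h$.

By~(\ref{eq:plain}), a marker of delay at least $K$ is late at~$N$. Its
witness is ready for~$N$, so $\Phi_{N-1}$ vanishes on it.
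\end{proof}

We next compute what a tester does. Let it follow server~$h$, and let $x$ be
good at~$h$. Measure time from $x_h=U_h(x)$, write $f,g$ for $f(x),g(x)$, and
put
\[
r=30+8\eps-\tfrac12\eps f .
\]
We write $[t_1,t_2,\ldots]$ for the vector that agrees with $x$ up to
point~$h$ and continues with $t_1,t_2,\ldots$. The following table lists four
such vectors, each with its deadlines below it. Every entry is a direct
application of~(\ref{eq:U}).
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
 &h+1&h+2&h+3&h+4&h+5\\ \hline
x^*&8&16&16&r&r\\
U&8&16&22-\eps f&r&37+16\eps-\eps g\\ \hline
y^A&0&8+2\eps f&16\\
U&8&12&16\\ \hline
y^B&8&8&16&18-\eps(8+\frac32f-2g)&r\\
U&8&16&18-\eps f&r-2&r\\ \hline
y^C&0&0&12-\eps f&23-\eps f+2\eps g&r\\
U&8&12&12-\eps f&23-\eps f&r
\end{array}
\end{equation}
The only way for $x$ to stay good through the tester is to follow $x^*$, and
then to take the times $35+\eps(20-\frac14f-\frac12g)$ and~$36$. So a good
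marker spends exactly $36$ time units in a tester. In doubler~$j$ it spends
$2^{j-1}S+1$, plus $\eps S$ if $j=0$. Since $U_m-\pi$ is constant, there is a
constant $C_h$ for the last server $h$ of each module such that
\begin{equation}\label{eq:pos}
x_h=\pi(x)+C_h\quad\text{whenever $x$ is good at $h$.}
\end{equation}

\begin{lem}\label{lem:tester}
In any schedule, a marker that is good at the last server of a tester
satisfies the clause of that tester.
\end{lem}
\begin{proof}
Let $x$ be the marker, and let $y$ and $y'$ be its witnesses at $h+4$ and
$h+6$. By Lemma~\ref{lem:ready},
\begin{align*}
y_{h+1}&=y_h\le0, & U_{h+3}(y)&=y_{h+3}=16,\\
y'_{h+2}&=y'_{h+1}\le8, & U_{h+5}(y')&=y'_{h+5}=r .
\end{align*}
One of the two witnesses precedes the other. Recall that every $U_a$ is
nondecreasing in every coordinate.

If $y\preceq y'$, then $y$ is bounded above by $[0,8]$ up to point $h+2$.
Therefore $16\le U_{h+3}([0,8])=16-\eps f$, so $f\le0$.

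If $y'\preceq y$, then $y'$ is bounded above by $[0,0]$. Since it meets its
deadlines, it is bounded above by $[0,0,12-\eps f,23-\eps f]$. On this vector
$U_{h+5}$ equals $r-\eps g$. Therefore $g\le0$.
\end{proof}

We can now prove the first direction of the reduction.

\begin{lem}\label{lem:sound}
If some schedule has a marker of delay at least~$K$, there is a walk.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:K}, some marker $x^0$ is good at $N-1$.

Suppose doubler~$j$ follows server~$h$ and $x$ is good at $h+2$. By
Lemma~\ref{lem:ready}, its witness $y$ at $h+2$ is good at~$h$, and
$y_h+2^jS=y_{h+1}=x_{h+1}=x_h$. By~(\ref{eq:pos}), $\pi(y)=\pi(x)-2^jS$. If
$j=0$, we also have $\delta_1(x)=e_1(y)=0$, that is, $\varphi(x)=0$ and
$\varphi(y)=1$.

Apply this for $j=n-1,\ldots,0$, each time to all markers found so far. We
obtain markers $x^i$, $0\le i<2^n$, that are good at the server preceding
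doubler~$0$, with $\pi(x^i)=\pi(x^0)-iS$ and $\varphi(x^i)=i\bmod2$. By
Lemma~\ref{lem:tester}, their data satisfy~$\mathcal C$, and the data of $x^0$
satisfy~$\mathcal C_0$. As $\pi$ has positive coefficients,
$x^{i+1}\prec x^i$. Condition~(i) now gives $z(x^{i+1})\le z(x^i)+1$.
\end{proof}

\begin{lem}\label{lem:complete}
If there is a walk in $[0,2]^d$, then there is a schedule with a marker of
delay~$K$, all of whose times lie in an interval of length
$L=(N+1)(2^nS+K)$.
\end{lem}
\begin{proof}
Call an ordered set of markers a {\em draft} if it satisfies~(i), all $e_h$
are nonnegative on it, and it contains witnesses for its markers at all
probes. We first build a draft containing a marker that is good at $N-1$.
Witnesses at plain servers will be supplied afterwards.

For $0\le i<2^n$ and $a<m$, let $x^i_a=S(k_a+\zeta^i_a-i)$, where
\begin{gather*}
\zeta^i_0=0,\qquad \zeta^i_1=i\bmod2,\qquad
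\zeta^i_{j+1}=z^i_j\quad(1\le j\le d),\\
\zeta^i_{m-2}=\zeta^i_{m-1}=-\tfrac43\sum_{a<m-2}p_a\zeta^i_a
   \ \in\ [-\tfrac23,0].
\end{gather*}
Then $\pi(x^i)=-iS$, and the data of $x^i$ are $(i\bmod2,z^i)$. We have
$0\le\delta_a\le c_a$, so $e_a\ge0$. Also $\zeta^{i+1}_a\le\zeta^i_a+1$, so
the order $x^{i+1}\prec x^i$ satisfies~(i). Make every $x^i$ late at~$m$, and
call these markers {\em active}.

We extend the draft one module at a time. When a module ends at~$h$, the
active markers are good at~$h$ and all other markers have smaller height.
By~(\ref{eq:pos}), the active markers pass point $h$ at least $S$ time units
apart.

Suppose a tester comes next. Extend each active $x$ so that it stays good.
Immediately before $x$, insert two of the markers in~(\ref{eq:table}), in the
order
\[
y^A\prec y^B\prec x\quad\text{if } f\le0,\qquad\qquad
y^C\prec y^A\prec x\quad\text{otherwise.}
\]
In the second case $g\le0$. Since $|f|,|g|\le1$ and $\eps<1/10$, the table
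shows that the new markers have nondecreasing times, meet their deadlines, and
respect the displayed order. All new times lie between $x_h$ and $x_h+36$, so
(i) also holds between the groups of different active markers. At the probe
$h+4$, the marker $y^A$ is a witness for $x$ and~$y^B$, and $y^C$ is its own
witness. At the probe $h+6$, the witness for $x$ is $y^B$ or~$y^C$.

Suppose doubler~$j$ comes next. The active markers are the $x^i$ with
$2^j\mid i$. For each $i$ divisible by $2^{j+1}$, give both $x^i$ and
$x^{i+2^j}$ the time $x^i_h$ at point $h+1$. Then $x^i$ is early there, and
$x^{i+2^j}$ is ready for $h+2$. Make $x^i$ late at $h+2$, with $x^{i+2^j}$ as
its witness, and make $x^{i+2^j}$ inactive. This preserves~(i),
by~(\ref{eq:pos}).

After the last module we have a draft $X$ in which $x^0$ is good at $N-1$. For
each plain server~$h$, we now give a draft $X_h$ of markers of height less
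than~$h$, one of which is ready for~$h$.
\begin{description}
\item[{\em Case a.}] If $h\le m$, take one marker that is late at
$1,\ldots,h-1$.
\item[{\em Case b.}] If $h>m$ is not a data server, then $G_h$ is $0$ or
$\Phi_{N-1}$. Take $X$ with all times beyond point $h-1$ erased. The marker
$x^0$ is ready.
\item[{\em Case c.}] If $h$ is a data server, take one marker that starts with
a minimizer of $G_h$ on~$P$. Make it late at $h-1$, and also at $h-2$ if $h-1$
is a probe. Make it early at all other servers from $m$ on. It is ready
for~$h$. If $h-1$ is a probe, it is ready for $h-1$ too, and so is its own
witness there.
\end{description}
List the drafts $X_h$ by increasing~$h$, followed by the draft $\{\ell\}$.
Plain servers have load~$1$, so by (\ref{eq:slack}) Lemma~\ref{lem:concat}
turns this list into a schedule. In it, $\ell$ has delay~$K$. Within each
draft the times at point~$0$ differ by at most $2^nS$, and by
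Lemma~\ref{lem:K} no marker spans more than~$K$. This gives the bound~$L$.
\end{proof}

Lemmas \ref{lem:sound} and~\ref{lem:complete} prove part~(a) of
Theorem~\ref{thm:main}. For part~(b), give each flow with bucket $(0,\rho)$
the second bucket $(\rho L,\omega\rho)$. All loads are now at most~$\omega$.
No new schedules arise, and the schedule of Lemma~\ref{lem:complete} survives,
because its amounts $\rho_ix_{a_i}$ vary by at most $\rho_iL$. So only
Lemma~\ref{lem:walk} is still needed.

\paragraph*{Slow walks.}
\begin{proof}[Proof of Lemma~\ref{lem:walk}]
A language in NEXP is accepted by a nondeterministic machine with two binary
stacks that starts with the input on one stack and always halts in fewer than
$2^n$ steps, where $n$ is polynomial in the input length. Let the accepting
state loop forever. An input is then in the language if and only if the
machine has a computation of $2^n$ steps.

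Following Siegelmann and Sontag~\cite{SS}, code a stack $t_1t_2\cdots$, top
first, by $\sum_j(2t_j+1)4^{-j}$. The stack is empty, has top~$0$, or has
top~$1$ according as its code lies in $\{0\}$, $[\frac14,\frac12]$, or
$[\frac34,1]$. Pushing or popping a known symbol is an affine map of the code.
Code the states by distinct rationals in $[0,1]$, so that a configuration has
a code in $[0,1]^3$. For each instruction~$k$ there is then a system $E_k$ of
weak linear inequalities in $u,v\in\mathbb R^3$ with the following property.
If $u$ codes a configuration, then $E_k$ holds exactly when the instruction
applies and $v$ codes the result.

The vector $z$ consists of $u,v,a,a',b,b'\in\mathbb R^3$ and a number $s_k$
for each instruction. An inequality is a clause with $f=g$, and an equation is
a pair of inequalities. So the following can be written as a list
$\mathcal C$ of clauses:
\begin{align*}
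&\textstyle\sum_ks_k\ge1;\\
&s_k\le0\ \text{ or }\ E_k,\quad\text{for each }k;\\
&\varphi\ge1\ \text{ or }\ (a,a',b,b')=(v,\,1-v,\,1+u,\,2-u);\\
&\varphi\le0\ \text{ or }\ (a,a',b,b')=(1+u,\,2-u,\,v,\,1-v).
\end{align*}
Let $\mathcal C_0$ say that $u$ codes the initial configuration.

In a walk, apply $z^{i+1}\le z^i+1$ to $a,a'$ if $i$ is even, and to $b,b'$ if
$i$ is odd. This gives $u^{i+1}\le v^i$ and $u^{i+1}\ge v^i$. Each $(u^i,v^i)$
satisfies some~$E_k$, so the walk describes a computation of $2^n$ steps.
Conversely, such a computation, with $s_k\in\{0,1\}$ marking the instruction
used, gives vectors in $[0,2]^d$ that satisfy the clauses. At each step the
six coordinates just considered increase by exactly~$1$, and all the others
end in $[0,1]$. Hence these vectors form a walk.
\end{proof}

This finishes the proof of Theorem~\ref{thm:main}.

\paragraph*{Approximation.}
We prove Theorem~\ref{thm:approx} by a separate reduction, and reuse some
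letters. Take a loopless directed graph with vertices $1,\ldots,n$, where
$n\ge2$, and with $m\ge1$ arcs. Let $M$ be the largest number of arcs in an
acyclic subgraph. Deciding whether $M\ge M_0$, for a given integer
$1\le M_0\le m$, is NP-complete; it is the feedback arc set
problem~\cite{Karp}. We construct a block of servers whose delay reveals~$M$,
and then connect copies of it so that their delays multiply. Zero weights and
latencies are allowed for now, and will be removed at the end.

Let $\theta=1/(3n+1)$ and $\eta=1/(3m^2)$. For a marker $x$, put
\[
\bar x=\theta\sum_{a=0}^{3n}x_a,\qquad u_k(x)=x_{3k-2}-x_{3k-3}
\quad(1\le k\le n).
\]
The {\em block} has $B=3n+1+m$ servers. The first has latency~$1$ and the
others have latency~$0$. The weights are as follows.
\begin{itemize}
\item Server $h\le3n$ has just one nonzero weight, $\mu_{h,a(h)}=1$. Here
$a(1)=a(2)=a(3)=0$, and for $k\ge2$, $a(3k-2)=a(3k-1)=3k-4$ and $a(3k)=3k-3$.
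\item The weights of server $3n+1$ are the coefficients of $\bar x$.
\item Each arc $(i,j)$ has one of the remaining servers~$h$. Its weights are
the coefficients of
$(1-\eta)x_{h-1}+\eta\bar x+\eta\theta\,(u_j(x)-x_{3i-2})$.
\end{itemize}
All weights are nonnegative. The arc servers have load $1-\eta\theta$ and the
others have load~$1$. Put
\[
\gamma_0=n+2n\theta,\qquad \gamma_\pm=\gamma_0+\eta\theta\,(M\pm\tfrac13).
\]

\begin{lem}\label{lem:block}
In every schedule of the block all delays are at most $\gamma_+$, and some
schedule has a marker of delay at least~$\gamma_-$.
\end{lem}
\begin{proof}
For $h\le3n$, inequality~(\ref{eq:wit}) reads
$x_h-x_{a(h)}\le T_h+y_{h-1}-y_{a(h)}$. Since $a(h)$ is nondecreasing,
induction gives
\begin{equation}\label{eq:unit}
x_h-x_{a(h)}\le1\qquad(1\le h\le3n).
\end{equation}
In particular $x_{3k}-x_{3k-3}\le1$. Hence $0\le u_k\le1$ and
$x_{3n}-\bar x\le C$, where $C=\theta\sum_{a=0}^{3n}(n-\lfloor a/3\rfloor)$.
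Also $x_a-x_0\le\lceil a/3\rceil$ and $x_{3k-2}-x_0\le k-1+u_k(x)$, so
\begin{equation}\label{eq:avg}
\bar x+C-x_0\le\gamma_0-\theta\sum_k\bigl(1-u_k(x)\bigr).
\end{equation}
Let $r_h(x)=x_h-\bar x-C$. Server $3n+1$ enforces $r_{3n+1}\le0$. At the
server of arc $(i,j)$, inequality~(\ref{eq:wit}) reads
\begin{equation}\label{eq:arc}
r_h(x)\le(1-\eta)\,r_{h-1}(x)+\eta\,r_{h-1}(y)+\eta\theta Q,
\end{equation}
where $Q=u_j(x)-u_j(y)-(x_{3i-2}-y_{3i-2})$. As $Q\le1$, we have
$r_h\le m\eta\theta$ for all markers and all $h>3n$.

Fix $x$ of height~$B$. For $y\preceq x$ of height at least $3n$, let
$w_k(y)=(y_{3k-2}-x_{3k-3})^+$. This lies in $[0,1]$ and is nondecreasing
in~$y$. We have $u_j(y)\ge w_j(y)$ and $x_{3i-2}-y_{3i-2}\ge u_i(x)-w_i(y)$,
so
\[
Q\le\bigl(1-u_i(x)\bigr)+\bigl(w_i(y)-w_j(y)\bigr)^+ .
\]
For each arc fix a witness $y$ for~$x$. Given $0<t\le1$, consider the arcs
$(i,j)$ whose witness has $w_j(y)<t\le w_i(y)$. They form an acyclic subgraph,
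because $w_i$ reaches $t$ at a marker where $w_j$ has not yet reached it.
Integrating over $t$ shows that the terms $(w_i(y)-w_j(y))^+$ sum to at
most~$M$. By~(\ref{eq:arc}), an arc server increases $r_h(x)^+$ by at most
$\eta\theta(m\eta+Q^+)$. Thus
\[
r_B(x)\le\eta\theta\Bigl(m^2\eta+M+m\sum_k\bigl(1-u_k(x)\bigr)\Bigr).
\]
Adding (\ref{eq:avg}) and using $m\eta\le1$ gives $x_B-x_0\le\gamma_+$.

For the lower bound, order the vertices so that $M$ arcs point forward. Define
markers $y^0\prec\cdots\prec y^n$ by $y^t_0=0$, $y^t_{3k-1}=y^t_{3k}=k$, and
\[
y^t_{3k-2}=\begin{cases}k&\text{if $k$ is among the first $t$ vertices,}\\
k-1&\text{otherwise.}\end{cases}
\]
They satisfy (i) and~(\ref{eq:unit}). Extend them so that $r_{3n+1}=0$. The
markers with $t<n$ cross the arc servers in zero time. So does $x=y^n$, except
at forward arcs. At a forward arc $(i,j)$, where $i$ is the $t$-th vertex, the
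witness $y^t$ gives $Q=1$, and we let $x$ satisfy~(\ref{eq:arc}) with
equality. This raises $r_h(x)$ by at least $\eta\theta(1-m\eta)$. Since
$\bar x+C=\gamma_0$, the delay of $x$ is at least~$\gamma_-$.

Witnesses at servers $2,\ldots,3n+1$ are supplied by Lemma~\ref{lem:concat},
from the following one-marker sets placed first. For $h=2,\ldots,3n$, take a
marker of height $h-1$ with times $0,\ldots,0,1$. It makes~(\ref{eq:unit})
sufficient at~$h$, since $a(h)\le h-2$. Then take the marker of height $3n$
with $y_a=\lfloor a/3\rfloor$, which has $y_{3n}-\bar y=C$. All these markers
satisfy~(\ref{eq:unit}) themselves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Place $p$ blocks in a row, so that $N=pB$. In each block after the first,
replace the first server by one with latency~$0$ whose only nonzero weight is
a weight~$1$ at the input point of the preceding block. By~(\ref{eq:wit}), no
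marker spends longer in this server than its witness spent in the preceding
block. Lemma~\ref{lem:block}, rescaled, now shows by induction that no marker
spends more than $\gamma_+^k$ in block~$k$. So all delays are at most
$2\gamma_+^p$.

In the other direction, for $k=1,\ldots,p$ take the sets of markers from the
proof of Lemma~\ref{lem:block}, scale them by $\gamma_-^{k-1}$, and place them
in block~$k$, letting them cross the earlier blocks in zero time. For $k>1$,
the last marker built for block $k-1$ serves as their witness at the first
server of block~$k$. Lemma~\ref{lem:concat} gives a schedule $Y$ with a marker
of delay at least~$\gamma_-^p$. It is made of at most $N$ sets, each with a
common starting time. By Lemma~\ref{lem:crude}, its times lie in an interval
of length $N2^N$.

Now let $\xi=4^{-N}/(4N^2)$, and define a second weight system by
\[
\mu'_{ha}=(1-2N\xi)\mu_{ha}+\xi,\qquad T'_h=T_h+\xi .
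\]
Its weights and latencies are positive, and its loads are at most $1-N\xi$.
The schedule $Y$ satisfies~(\ref{eq:wit}) for the new system up to an additive
error $2N\xi\cdot N2^N\le2^{-N}$. Conversely, in a schedule of the new system,
the nonnegative gaps $x_a-y_a$ between two markers differ from one another by
at most $2^{N+1}$, by Lemma~\ref{lem:crude}. The old loads are at least $1/2$,
so $\sum_a(\mu'_{ha}-\mu_{ha})(x_a-y_a)\le N\xi2^{N+1}$. Hence such a schedule
satisfies~(\ref{eq:wit}) for the old system up to an error $2^{-N}$.

Errors of this size can be repaired in either system. For $h=1,\ldots,N$ in
turn, replace each $x_h$ by the smaller of $x_h$ and the maximum over
$y\preceq x$ of the right side of~(\ref{eq:wit}), computed from the times
already repaired. This maximum is nondecreasing in $x$ and is at
least~$x_{h-1}$, so the result is a schedule. If no time before point $h$ was
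lowered by more than~$\Delta$, then no time at $h$ is lowered by more than
$2\Delta+2^{-N}$. Thus no time is lowered by more than~$1$.

Apply Lemma~\ref{lem:real} to the new system. The resulting tandem has
\[
\tfrac12\gamma_-^p\le\gamma_-^p-1\le\WCD\le2\gamma_+^p+1\le3\gamma_+^p .
\]
The value of $\gamma_-$ for $M=M_0$ exceeds the value of $\gamma_+$ for
$M=M_0-1$ by $\eta\theta/3$, and both are at most $n+1$. Their ratio is
therefore at least $1+1/(9B^4)$. So the cases $M\ge M_0$ and $M<M_0$ give
ranges for $\WCD$ that are separated by a factor of at least
$\frac16\,2^{N/(9B^5)}$. Take $p=B^{\lceil6/\kappa\rceil}$. The construction
then takes polynomial time, and this factor exceeds $2^{N^{1-\kappa}}$ for all
sufficiently large~$B$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLMS} L.~Bisti, L.~Lenzini, E.~Mingozzi, and G.~Stea,
{\em Estimating the worst-case delay in FIFO tandems using network calculus},
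in Proc.\ VALUETOOLS, 2008.

\bibitem{Bou} A.~Bouillard,
{\em Trade-off between accuracy and tractability of network calculus in FIFO
networks}, Performance Evaluation, 153 (2022). arXiv:2010.09263.

\bibitem{BBL} A.~Bouillard, M.~Boyer, and E.~Le~Corronc,
{\em Deterministic Network Calculus: From Theory to Practical Implementation},
Wiley-ISTE, 2018.

\bibitem{BJT} A.~Bouillard, L.~Jouhet, and \'E.~Thierry,
{\em Tight performance bounds in the worst-case analysis of feed-forward
networks}, in Proc.\ IEEE INFOCOM, 2010.

\bibitem{BS12} A.~Bouillard and G.~Stea,
{\em Exact worst-case delay for FIFO-multiplexing tandems},
in Proc.\ VALUETOOLS, 2012.

\bibitem{BS15} A.~Bouillard and G.~Stea,
{\em Exact worst-case delay in FIFO-multiplexing feed-forward networks},
IEEE/ACM Trans.\ Networking, 23 (2015).

\bibitem{Cruz} R.~L. Cruz,
{\em A calculus for network delay, Parts I and II},
IEEE Trans.\ Inform.\ Theory, 37 (1991).

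\bibitem{Karp} R.~M. Karp,
{\em Reducibility among combinatorial problems},
in Complexity of Computer Computations, Plenum, 1972.

\bibitem{LBT} J.-Y. Le~Boudec and P.~Thiran,
{\em Network Calculus}, Lecture Notes in Computer Science 2050, Springer, 2001.

\bibitem{LMMS} L.~Lenzini, L.~Martorini, E.~Mingozzi, and G.~Stea,
{\em Tight end-to-end per-flow delay bounds in FIFO multiplexing sink-tree
networks}, Performance Evaluation, 63 (2006).

\bibitem{LMS} L.~Lenzini, E.~Mingozzi, and G.~Stea,
{\em A methodology for computing end-to-end delay bounds in FIFO-multiplexing
tandems}, Performance Evaluation, 65 (2008).

\bibitem{Sch} A.~Scheffler,
{\em LUDB++: Enabling LUDB for the analysis of shaped feedforward FIFO
networks using network calculus}, arXiv:2605.08944, 2026.

\bibitem{SFM} J.~I. Seiferas, M.~J. Fischer, and A.~R. Meyer,
{\em Separating nondeterministic time complexity classes},
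J.~ACM, 25 (1978).

\bibitem{SS} H.~T. Siegelmann and E.~D. Sontag,
{\em On the computational power of neural nets},
J.~Comput.\ System Sci., 50 (1995).
\end{thebibliography}

\end{document}
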